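# Covering uncountable squares and cubes: sharp regularity thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś and Vejnar found countably many continuous self-maps of the Cantor set such that every maximal square covered by their graphs and inverse graphs is uncountable. We prove in ZFC that, on a suitable Cantor set in $\mathbb R$, the maps can be taken from any non-quasianalytic Denjoy–Carleman class. On the whole line, and on $2^\omega$ with its usual metric, they can have modulus of continuity $w$ if and only if $w(t)/t\to\infty$ as $t\to0$. We also prove a smooth version of Kuratowski's covering theorem for sets of size $\aleph_n$. It uses Martin's Axiom for $n\ge2$ and also square principles for $n\ge3$. Quasianalytic functions cover only countable cubes, in every dimension.

## 1. Introduction

A family $\mathcal F$ of functions $Z^n\to Z$ *covers* a subset of $Z^{n+1}$ if every point of that subset has a coordinate which is the value of some $f\in\mathcal F$ at the remaining coordinates, taken in some order. By theorems of Sierpiński ($n=1$) and Kuratowski [6], $X^{n+1}$ can be covered by countably many arbitrary functions exactly when $|X|\le\aleph_n$.

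For $n=1$ write $\mathcal F(y)=\{f(y):f\in\mathcal F\}$. Say that $\mathcal F$ has the *extension property on $Z$* if it covers the diagonal and every maximal $X\subseteq Z$ whose square is covered by $\mathcal F$ is uncountable.

### Previous results

* Kubiś and Vejnar [4] constructed a countable family of continuous maps with the extension property on $2^\omega$. This is their main theorem. Their maps have no common Hölder exponent. They also showed that countably many $1$-Lipschitz maps can cover *some* uncountable square.
* Kunen [5, Theorem 1.2] proved in ZFC that countably many $C^\infty$ functions can cover *some* uncountable square. His coding works on a non-closed Borel subset of the middle-third set. This is the best regularity result I know of.
* In higher dimensions, Abraham and Geschke [1] obtained continuous versions of Kuratowski's theorem by forcing. For $n\ge2$, I know of no earlier result covering the $(n+1)$-st power of a set of size $\aleph_n$ by countably many differentiable functions.

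### New results

Throughout, $M=(M_j)$ is a positive log-convex sequence with $M_0=1$. The Denjoy–Carleman class $C^M(\mathbb R^n)$ consists of the smooth $f$ which satisfy, on each compact set, bounds $|\partial^\alpha f|\le Ch^{|\alpha|}M_{|\alpha|}$ for all $\alpha$. Call $M$ *quasianalytic* if $\sum_j M_{j-1}/M_j=\infty$. For example, $M_j=j!$ is quasianalytic and gives the analytic functions, while the Gevrey sequences $M_j=(j!)^s$, $s>1$, are not quasianalytic.

The first theorem strengthens both the main theorem of [4] and Kunen's theorem.

**Theorem A.** *Suppose $M$ is not quasianalytic. There are a Cantor set $K\subseteq\mathbb R$ and a countable family $\mathcal F\subseteq C^M(\mathbb R)$, containing the identity and mapping $K$ into $K$, such that every countable $S\subseteq K$ is contained in $\mathcal F(y)$ for uncountably many $y\in K$. In particular, $\mathcal F$ has the extension property on $K$.*

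The second theorem gives the exact regularity when the space is prescribed. Give $2^\omega$ the metric $d(x,y)=2^{-\min\{j:x(j)\ne y(j)\}}$. A *modulus* is a nondecreasing $w:(0,\infty)\to(0,\infty)$ with $w(0+)=0$. A map $f$ *has modulus $w$* if $d(f(x),f(y))\le w(d(x,y))$ for all $x\neq y$.

**Theorem B.** *Let $Z$ be $\mathbb R$ or $2^\omega$, and let $w$ be a modulus. There is a countable family of self-maps of $Z$ with modulus $w$ and with the extension property on $Z$ if and only if $\lim_{t\to0}w(t)/t=\infty$.*

Thus the maps in the main theorem of [4] can be Hölder of every exponent below $1$, even on all of $\mathbb R$, but they cannot be Lipschitz.

The third theorem shows that the hypothesis of Theorem A is optimal, and extends the smooth covering to all dimensions.

**Theorem C.** *Let $n\ge1$.*

1. *If $M$ is quasianalytic and countably many functions in $C^M(\mathbb R^n)$ cover $X^{n+1}$, then $X$ is countable.*
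2. *Suppose $M$ is not quasianalytic. If $n\ge2$, assume $\mathrm{MA}(\aleph_n)$ and $\square_{\omega_m}$ for $2\le m<n$. Then countably many functions in $C^M(\mathbb R^n)$ cover $X^{n+1}$ for some $X\subseteq\mathbb R$ of the largest possible size, $\aleph_n$.*
3. *After adding any number of Cohen reals to a model of CH, if countably many continuous functions $\mathbb R^n\to\mathbb R$ cover $X^{n+1}$, then $|X|\le\aleph_1$.*

No square principle is assumed for $n=2$. The hypotheses of (2) hold for all $n$ in a ccc extension of $L$ satisfying $\mathrm{MA}+\mathfrak c>\aleph_\omega$. Part (3) is a standard argument (compare [8]). It shows that for $n\ge2$ the conclusion of (2) does not follow from $\mathrm{ZFC}+\mathfrak c\ge\aleph_n$. I do not know whether the square principles are needed for $n\ge3$. For a quasianalytic dichotomy in a different set-theoretic problem, see [2].

We use the following observation from the proof of [5, Lemma 2.1].

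$(*)$ *Suppose $T$ is uncountable, $\mathcal F$ is countable, and every countable $S\subseteq T$ lies in $\mathcal F(y)$ for some $y\in Y$. Then each such $S$ lies in $\mathcal F(y)$ for uncountably many $y\in Y$.*

Indeed, if only countably many $y$ worked for $S$, we could add to $S$ a point of $T$ outside all the corresponding sets $\mathcal F(y)$, and then no $y$ would work.

## 2. A smoothing lemma

Let $Z=\prod_{k<\omega}A_k$, where the $A_k$ are finite and nonempty. Call $g:Z^n\to Z$ *delayed* if $g(z_1,\dots,z_n)(k)$ depends only on $z_1{\restriction}k,\dots,z_n{\restriction}k$. The idea of gaining smoothness from a delay is Kunen's [5].

**Lemma 1.** *Suppose $M$ is not quasianalytic, and fix $n$. There is a continuous injection $\pi:Z\to\mathbb R$ such that for every delayed $g:Z^n\to Z$ there is $G\in C^M(\mathbb R^n)$ with*
$$G(\pi z_1,\dots,\pi z_n)=\pi g(z_1,\dots,z_n)\qquad(z_1,\dots,z_n\in Z).$$

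*Proof.* We use [3, Theorem 1.3.5]: if $a_0\ge a_1\ge\dots>0$ and $a=\sum a_j<\infty$, there is a smooth $u$ supported in $[0,a]$ with $\int u=1$ and $|u^{(j)}|\le2^j/(a_0\cdots a_j)$.

Take $a_0=\eta$ and $a_j=\min(\eta,2M_{j-1}/M_j)$ for $j\geq1$. Then $|u^{(j)}|\le CM_j$ for some $C$, and $a\to0$ as $\eta\to0$. Convolving $u$ with the indicator of an interval, we obtain for each $\delta>0$ a smooth $\chi_\delta$ which is $1$ on $[-\delta,\delta]$, vanishes off $[-2\delta,2\delta]$, and satisfies $|\chi_\delta^{(j)}|\le C_\delta M_j$ for all $j$.

Identify $A_k$ with $\{0,\dots,q_k-1\}$. Put $\varepsilon_0=1$. For $k\ge1$ put $\delta_k=\varepsilon_{k-1}/9$ and choose $\varepsilon_k>0$ with
$$q_k\varepsilon_k\le\varepsilon_{k-1}/10,\qquad q_k\varepsilon_k\,(q_0\cdots q_{k-1}C_{\delta_k})^n\le2^{-k}.$$
Then $\sum_{j\ge k}q_j\varepsilon_j\le\delta_k$, so $\pi z=\sum_k z(k)\varepsilon_k$ is a continuous injection.

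For $k\ge1$ and $\sigma\in\prod_{j<k}A_j$, let $p_\sigma=\sum_{j<k}\sigma(j)\varepsilon_j$. If $z{\restriction}k=\sigma$, then $|\pi z-p_\sigma|\le\delta_k$. Otherwise $|\pi z-p_\sigma|\ge8\delta_k$. So $\chi_{\delta_k}(\pi z-p_\sigma)$ is $1$ in the first case and $0$ in the second.

Write $g(z_1,\dots,z_n)(k)=g_k(z_1{\restriction}k,\dots,z_n{\restriction}k)$, where $g_0$ is a constant. Set
$$G(t_1,\dots,t_n)=g_0+\sum_{k\ge1}\varepsilon_k\sum_{\sigma_1,\dots,\sigma_n}g_k(\sigma_1,\dots,\sigma_n)\prod_{i=1}^n\chi_{\delta_k}(t_i-p_{\sigma_i}),$$
where the $\sigma_i$ in the inner sum have length $k$. This function satisfies the required identity. Log-convexity gives $M_iM_j\le M_{i+j}$, so $\partial^\alpha$ of the $k$-th term is bounded by $2^{-k}M_{|\alpha|}$. Hence $G\in C^M(\mathbb R^n)$. ∎

## 3. Proof of Theorem A

The *code* of a finite list of words $(u_0,\dots,u_{p-1})$ is obtained by replacing each letter $a$ by $1a$, writing $00$ after each word, and concatenating. It determines the list and has length $\sum_i(2|u_i|+2)$. Let $D_i(c)=u_i$ if $c$ codes a list with an entry $u_i$, and let $D_i(c)$ be the empty word otherwise. Note that $|D_i(c)|\le|c|$.

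Let $A_k$ be the set of binary words of length at most $2^k$, let $Z=\prod_kA_k$, and put
$$T=\Big\{x\in Z:\sum_k2^{-k}|x(k)|\le\tfrac13\Big\}.$$
This set is nonempty and closed. For $x\in T$, each partial sum is a dyadic rational and so is strictly less than $1/3$. Hence every initial segment of $x$ has more than one extension in $T$. Thus $T$ is a Cantor set.

Define $R:Z\to T$ by letting $R(x)(k)=x(k)$ if $\sum_{j\le k}2^{-j}|x(j)|\le1/3$, and letting $R(x)(k)$ be empty otherwise. It is the identity on $T$.

For $i<\omega$, $m\ge1$ and $\tau\in\prod_{k<m}A_k$, put $g_{i,\tau}(y)=R(z)$, where
$$z{\restriction}m=\tau,\qquad z(k)=D_i(y(k-1))\quad(k\ge m).$$
These are countably many delayed maps from $Z$ into $T$.

Let $x_0,x_1,\ldots\in T$. Choose $m_0<m_1<\cdots$ with
$$\sum_{k\ge m_i}2^{-k}\big(2|x_i(k+1)|+2\big)\le2^{-i}/6.$$
Let $y(k)$ be the code of the finite list $(x_i(k+1):m_i\le k)$. Then $\sum_k2^{-k}|y(k)|\le1/3$, so $y\in T$. For $\tau=x_i{\restriction}(m_i+1)$ we have $g_{i,\tau}(y)=x_i$. By $(*)$, there are uncountably many $y\in T$ whose images under these maps include all the $x_i$.

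Apply Lemma 1 with $n=1$. Let $K=\pi[T]$, and let $\mathcal F$ consist of the identity and the functions $G$ corresponding to the $g_{i,\tau}$. Finally, if $S\subseteq K$ is countable and $S^2$ is covered, choose $y\in K\setminus S$ with $S\subseteq\mathcal F(y)$. Then $(S\cup\{y\})^2$ is covered, so $S$ is not maximal. ∎

## 4. Proof of Theorem B

### 4.1. Necessity

We use Banach's indicatrix argument. Suppose that $w(t_j)\le Lt_j$ for some sequence $t_j\to0$ with $t_j\le1$. Let $\mu$ be Lebesgue measure or the fair-coin measure, and let $J$ be a unit interval or $2^\omega$, respectively.

Let $f$ have modulus $w$. Partition $J$ into at most $2/t_j$ pieces of diameter at most $t_j$. The closure of the image of each piece has measure at most $Lt_j$. If $\nu_j(x)$ counts the pieces for which this closure contains $x$, then $\int\nu_j\,d\mu\le2L$. If $f^{-1}(x)\cap J$ is infinite, then $\nu_j(x)\to\infty$. By Fatou's lemma, such $x$ form a null set.

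So, for a countable family $\mathcal F$ of maps with modulus $w$, there is an $x$ all of whose fibres $f^{-1}(x)$ are countable. If $x\in X$ and $X^2$ is covered, then
$$X\subseteq\mathcal F(x)\cup\bigcup_{f\in\mathcal F}f^{-1}(x),$$
so $X$ is countable. If $\mathcal F$ covers the diagonal, Zorn's lemma gives a maximal such $X$. Thus the extension property fails.

Since $L$ may depend on $f$ and $J$, this argument also excludes all countable families of locally Lipschitz maps.

### 4.2. Deleting very few digits

Let $A$ be $\{0,1\}$ or $\{0,1,2\}$. A *deletion map* $g:A^\omega\to A^\omega$ deletes some digits of its argument $y$ and then prefixes a fixed finite word. We require that the decision to delete $y(j)$ depend only on $y{\restriction}j$, and that infinitely many digits of every $y$ be kept.

**Proposition 2.** *Let $h:\omega\to\mathbb R$ tend to infinity. There is a countable family $\mathcal G$ of deletion maps, containing the identity, such that:*

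1. *for each $g\in\mathcal G$ and all sufficiently large $j$, the map $g$ deletes at most $h(j)$ of the first $j$ digits of any sequence;*
2. *if $S$ is countable and $\mathcal G$ covers $S^2$, then $S\subseteq\mathcal G(y)$ for uncountably many $y$.*

*Proof.* Choose $0=n_0<n_1<\cdots$ such that $N_k:=n_{k+1}-n_k\ge10\cdot2^k$, and such that $h(j)\ge10\cdot2^k$ whenever $k\ge1$ and $j\ge n_k$.

**The maps.** We parse each $y\in A^\omega$ from left to right as
$$y=c_0a_0c_1a_1\cdots,$$
with *headers* $c_k$ and *bodies* $a_k$. A header is read in pairs of digits:

* if the first digit of a pair is nonzero, its second digit is a *letter*;
* the pair $00$ is a *separator*;
* a pair consisting of $0$ followed by a nonzero digit is the last pair of the header.

*Track $i$* of a header is the word formed by its letters that are preceded, within that header, by exactly $i$ separators. Let $t_k$ be the length of track $0$ of $c_k$. The body $a_k$ consists of the $N_k-t_k$ digits following $c_k$.

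Each digit of $c_k$ costs $2^{-k}$. If reading one more header digit would push the total cost above $9$, the current header ends at once and all later headers are empty. An incomplete pair contributes nothing to the tracks. Consequently
$$t_k\le|c_k|\le\sum_{j\le k}|c_j|\le9\cdot2^k<N_k.\tag{1}$$
So the parsing is always defined, and all bodies are nonempty.

For $i\ge1$, $m<\omega$ and a finite word $\tau$, put
$$g_{i,m,\tau}(y)=\tau\,u_ma_m\,u_{m+1}a_{m+1}\cdots,$$
where $u_k$ is track $i$ of $c_k$. Whether a digit is kept is determined by the digits before it, so this is a deletion map. Let $\mathcal G$ consist of these maps and the identity.

Since $|c_ka_k|\ge N_k$ for every $k$, the header $c_{k+1}$ starts at a position at least $n_{k+1}$. So for $n_k\le j<n_{k+1}$, by (1), the map $g_{i,m,\tau}$ deletes at most $9\cdot2^k+n_m$ of the first $j$ digits. This proves the first assertion.

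**An invariant.** Let $\mathcal L$ be the set of $\ell\in\omega^\omega$ with $\sum_k2^{-k}\ell_k<\infty$. It contains the constant sequences and is closed under sums, shifts and taking partial sums.

Write $x\approx z$ if there are $\ell\in\mathcal L$ and integers $d_k$ such that, for all large $k$,
$$|d_k|\le\ell_k\quad\text{and}\quad x(j+d_k)=z(j)\ \text{ whenever }n_k+\ell_k\le j<n_{k+1}-\ell_k.\tag{2}$$
This relation is reflexive. It is also symmetric: use $2\ell$ and $-d_k$.

We claim that $g(y)\approx y$ for $g=g_{i,m,\tau}$. Put $\lambda_k=|\tau|+n_m+\sum_{j\le k}|c_j|$. The cost bound gives $\lambda\in\mathcal L$. For $k\ge m$, in both $y$ and $g(y)$, the body $a_k$ occupies a half-open interval whose endpoints are within $\lambda_k$ of $n_k$ and $n_{k+1}$. So (2) holds with $\ell=2\lambda$.

Now suppose $S\ne\emptyset$ and $\mathcal G$ covers $S^2$. Fix $z\in S$. By the claim and symmetry, $S\subseteq T:=\{x:x\approx z\}$. The set $T$ is uncountable, since the digits of $z$ at the positions $n_k$ may be changed freely. By $(*)$, it remains to show that any $x_1,x_2,\ldots\in T$ lie in a single set $\mathcal G(y)$.

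**Constructing $y$.** Take witnesses in $\mathcal L$ for the relations $x_i\approx z$. Adding sufficiently remote tails of them gives one sequence $\ell$ which eventually dominates each of them and satisfies $\sum_k2^{-k}\ell_k\le1/8$. This $\ell$ witnesses $x_i\approx z$ for every $i$.

Let $a_k$ be the word $z{\restriction}[n_k+\ell_k,n_{k+1}-\ell_k)$, of length $N_k-2\ell_k$. For each $i$ and all large $k$, (2) gives an occurrence of $a_k$ in $x_i$ inside $[n_k,n_{k+1})$. For large $k$, let $u^i_k$ be the part of $x_i$ between these occurrences of $a_{k-1}$ and $a_k$. Then $|u^i_k|\le2\ell_{k-1}+2\ell_k$. We can therefore choose $m_1<m_2<\cdots$ and words $\tau_i$ such that
$$x_i=\tau_i\,u^i_{m_i}a_{m_i}\,u^i_{m_i+1}a_{m_i+1}\cdots,\qquad\sum_{k\ge m_i}2^{-k}(2|u^i_k|+2)\le2^{-i-1}.$$

Form the list consisting of $0^{2\ell_k}$ followed by the words $u^i_k$ with $m_i\le k$, in order of $i$. Let $c_k$ be the code of this list, as in Section 3, followed by $01$. Then
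$$\sum_k2^{-k}|c_k|\le\sum_k2^{-k}(4\ell_k+4)+\sum_{i\ge1}2^{-i-1}\le9.$$
Put $y=c_0a_0c_1a_1\cdots$. The cost limit is never exceeded and $t_k=2\ell_k$, so this is exactly the parsing of $y$. Hence $g_{i,m_i,\tau_i}(y)=x_i$ for all $i$. ∎

### 4.3. Sufficiency

Assume $w(t)/t\to\infty$. Let $b=2$ if $Z=2^\omega$, and $b=3$ if $Z=\mathbb R$. Apply Proposition 2 with $|A|=b$ and with $h$ defined by
$$2\,b^{h(j)-j}=w(b^{-j-1}).$$
The assumption on $w$ gives $h(j)\to\infty$. For $g\in\mathcal G$ and large $j$, sequences sharing their first $j$ digits have images sharing at least their first $j-h(j)$ digits.

Let $Q$ be the set of eventually zero sequences if $Z=2^\omega$, and let $Q=\mathbb Q$ if $Z=\mathbb R$. We first find a countable family $\mathcal F_0$ of self-maps of $Z$, containing the identity, such that:

* **(a)** each $f\in\mathcal F_0$ obeys the modulus $w$ at all distances up to some $\delta_f>0$;
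* **(b)** every countable $S\subseteq Z\setminus Q$ whose square is covered by $\mathcal F_0$ lies in $\mathcal F_0(y)$ for uncountably many $y$.

For $Z=2^\omega$ we take $\mathcal F_0=\mathcal G$.

**The real line.** We use Peano's reflected ternary expansion. Let
$$s_0(t)=t/3,\qquad s_1(t)=(2-t)/3,\qquad s_2(t)=(2+t)/3.$$
Let $\theta:3^\omega\to[0,1]$ be the continuous surjection satisfying $\theta(ay)=s_a(\theta y)$. It maps the cylinders of length $j$ onto the closed triadic intervals of length $3^{-j}$. The only pairs of distinct sequences that it identifies are
$$\{\sigma\,0\,2^\infty,\ \sigma\,1\,2^\infty\}\quad\text{and}\quad\{\sigma\,1\,0^\infty,\ \sigma\,2\,0^\infty\},$$
for finite words $\sigma$. Their images are rational.

On the two members of such a pair, a deletion map makes the same decisions about $\sigma$ and about the next digit. It also keeps infinitely many digits of each constant tail. So the two images are equal or again form such a pair. Hence each $g\in\mathcal G$ induces a map $\tilde g:[0,1]\to[0,1]$ with $\tilde g\circ\theta=\theta\circ g$.

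If $3^{-j-1}<|s-t|\le3^{-j}$, then $s$ and $t$ lie in equal or adjacent triadic intervals of length $3^{-j}$. For large $j$ this gives
$$|\tilde g(s)-\tilde g(t)|\le2\cdot3^{h(j)-j}=w(3^{-j-1})\le w(|s-t|).$$

Let $P(t)=\operatorname{dist}(t,2\mathbb Z)$. Let $\mathcal F_0$ consist of the identity and all maps $2m\pm\tilde g\circ P$ with $m\in\mathbb Z$ and $g\in\mathcal G$. Since $P$ is $1$-Lipschitz, (a) holds.

For (b), let $\hat x$ denote the unique $\theta$-preimage of $P(x)$, for irrational $x$. If $x,x'$ are irrational and $x=2m\pm\tilde g(P(x'))$, then $\hat x=g(\hat x')$. So $\mathcal G$ covers the square of $\hat S=\{\hat x:x\in S\}$. Therefore $\hat S\subseteq\mathcal G(y)$ for uncountably many $y$. Each real $x$ has the form $2m\pm P(x)$, so $S\subseteq\mathcal F_0(\theta y)$ for all these $y$. Since $\theta$ is at most two-to-one, (b) follows.

**Obtaining the modulus at all distances.** A *cell* is a closed bounded interval with rational endpoints, or a cylinder $[\sigma]$, according to $Z$. Each cell $I$ admits a $1$-Lipschitz retraction $R_I:Z\to I$ which maps $Z\setminus I$ into $Q$. For an interval, use the nearest-point map. For $[\sigma]$, send the complement to $\sigma0^\infty$.

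Let $\mathcal F$ consist of the constant maps with values in $Q$ and all maps $R_I\circ f$ with $f\in\mathcal F_0$ and $\operatorname{diam}I\le w(\delta_f)$. By (a) and the bound on $\operatorname{diam}I$, all of these have modulus $w$. Moreover, for every $y$,
$$\mathcal F(y)=\mathcal F_0(y)\cup Q.$$
In particular $\mathcal F$ covers the diagonal.

If $S$ is countable and $\mathcal F$ covers $S^2$, then $\mathcal F_0$ covers $(S\setminus Q)^2$. By (b), there is $y\notin S$ with $S\subseteq\mathcal F(y)$. So $S$ is not maximal. ∎

## 5. Proof of Theorem C

### 5.1. Part (1)

By the Denjoy–Carleman theorem [3, Theorem 1.3.8], a function in a quasianalytic class $C^M(\mathbb R)$ which vanishes to infinite order at a point is identically zero. By Rolle's theorem, the zeros of a nonzero member of the class are therefore isolated, and hence countable.

The covered points of $\mathbb R^{n+1}$ are the zeros of countably many functions $H$ of the form $t_i-f(\text{the other variables})$. No such $H$ is identically zero, and its restrictions to lines parallel to the axes belong to $C^M(\mathbb R)$.

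Suppose $X$ is uncountable. We choose $x_0,\dots,x_n\in X$ successively so that no $H(x_0,\dots,x_j,\cdot)$ is identically zero. At step $j$, for each $H$ fix $t_{j+1},\dots,t_n$ such that
$$t\mapsto H(x_0,\dots,x_{j-1},t,t_{j+1},\dots,t_n)$$
is not identically zero. Choose $x_j\in X$ outside the countably many zeros of all these functions. The resulting point $(x_0,\dots,x_n)$ is not covered. ∎

### 5.2. Selectors

An *$m$-selector* on a family of sets $\mathcal S$ is a map $e$ on $\mathcal S$ such that:

* **(S1)** $e(F)\subseteq F$ and $|e(F)|\le m$;
* **(S2)** $e(F)\cap G\subseteq e(G)$ whenever $G\subseteq F$ are in $\mathcal S$;
* **(S3)** $e$ is countable-to-one.

Condition (S2) is the familiar heredity property of extreme points in convexity.

**Proposition 3.** *If $n\ge2$ and $\square_{\omega_m}$ holds for $2\le m<n$, there is an $n$-selector on $[\omega_n]^{<\omega}$.*

We prove this by stepping up. Let $\mathcal S$ be a family of countable subsets of a cardinal $\kappa$ which contains $\emptyset$ and is closed under finite unions. An *$\mathcal S$-distance* assigns $r(\alpha,\beta)\in\mathcal S$ to all $\alpha\le\beta<\kappa^+$, with $r(\beta,\beta)=\emptyset$, so that:

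* **(R1)** if $\alpha\le\alpha'\le\beta$ and $\nu\notin r(\alpha',\beta)$, then $\nu\in r(\alpha,\alpha')\iff\nu\in r(\alpha,\beta)$;
* **(R2)** $\{\alpha\le\beta:r(\alpha,\beta)\subseteq S\}$ is countable for all $\beta$ and all $S\in\mathcal S$.

**Lemma 4.** *If there are an $m$-selector $e$ on $\mathcal S$ and an $\mathcal S$-distance $r$, then there is an $(m+1)$-selector on $[\kappa^+]^{<\omega}$.*

*Proof.* For a finite nonempty $F\subseteq\kappa^+$ with maximum $\beta$, put
$$S(F)=\bigcup_{\alpha\in F}r(\alpha,\beta),\qquad t_\nu(F)=\max\{\alpha\in F:\nu\in r(\alpha,\beta)\}\quad(\nu\in S(F)).$$
By (R1), $\emptyset\ne G\subseteq F$ implies $S(G)\subseteq S(F)$. Define $e'(\emptyset)=\emptyset$ and
$$e'(F)=\{\beta\}\cup\{t_\nu(F):\nu\in e(S(F))\}.$$
Condition (S1) is clear.

For (S2), let $G\subseteq F$, $t\in e'(F)\cap G$ and $\delta=\max G$. If $t=\delta$, then $t\in e'(G)$. Otherwise $t=t_\nu(F)<\delta$ for some $\nu\in e(S(F))$. By the maximality of $t$, we have $\nu\notin r(\delta,\beta)$. By (R1), $\nu\in r(\alpha,\delta)\iff\nu\in r(\alpha,\beta)$ for all $\alpha\in G$. Hence $\nu\in S(G)$ and $t_\nu(G)=t$. By (S2) for $e$, we have $\nu\in e(S(G))$. So $t\in e'(G)$.

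For (S3), fix $E\neq\emptyset$ and suppose $e'(F)=E$. Then $\max F=\max E$, and $e(S(F))$ is a finite subset of the countable set $S(E)$. By (S3) for $e$, there are countably many possibilities for $S(F)$. By (R2), each leaves countably many possibilities for $F$. ∎

The next construction is a set-valued variant of Todorcevic's $\rho$-function on a square sequence [9]. Notaro [7] uses squares in a related way to build large semilattices of finite breadth. We give the proof in full.

**Lemma 5.** *If $\square_\kappa$ holds, there is a $[\kappa]^{<\omega}$-distance.*

*Proof.* The principle $\square_\kappa$ provides clubs $C_\beta\subseteq\beta$, for limit $\beta<\kappa^+$, of order type at most $\kappa$, such that $C_\lambda=C_\beta\cap\lambda$ whenever $\lambda<\beta$ is a limit point of $C_\beta$. Put $C_{\delta+1}=\{\delta\}$. Let $(\beta_i)$ be the increasing enumeration of $C_\beta$. For an ordinal $i$, write $i=i^*+k$, where $i^*$ is zero or a limit and $k$ is finite.

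Define $r$ by recursion on $\beta$. For $\alpha<\beta$, let $i$ be least with $\alpha\le\beta_i$, and set
$$r(\alpha,\beta)=r(\alpha,\beta_i)\cup b(\beta,i),\qquad b(\beta,i)=[i^*,i]\cup\bigcup_{i^*\le j<i}r(\beta_j,\beta_{j+1}).$$
These are finite subsets of $\kappa$. If $r(\alpha,\beta)\subseteq S$, then $i\in S$ and $r(\alpha,\beta_i)\subseteq S$. So (R2) follows by induction on $\beta$.

We prove (R1) by induction on $\beta$. We may assume $\alpha\le\alpha'<\beta$. Let $i\le p$ be the indices associated with $\alpha$ and $\alpha'$, and suppose $\nu\notin r(\alpha',\beta)$. Then $\nu\notin r(\alpha',\beta_p)$ and $\nu\notin b(\beta,p)$. In particular $\nu\notin r(\beta_j,\beta_{j+1})$ for $p^*\le j<p$. With $l=\max(i,p^*)$, finitely many applications of the induction hypothesis give
$$\nu\in r(\alpha,\alpha')\iff\nu\in r(\alpha,\beta_p)\iff\nu\in r(\alpha,\beta_l).$$

If $l=i$, then $b(\beta,i)\subseteq b(\beta,p)$ omits $\nu$, so the last condition is equivalent to $\nu\in r(\alpha,\beta)$. If $l>i$, then $l$ is a limit and $C_{\beta_l}=C_\beta\cap\beta_l$. The definition then gives $r(\alpha,\beta_l)=r(\alpha,\beta)$. In both cases (R1) follows. ∎

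*Proof of Proposition 3.* In ZFC there is a function $\rho:[\omega_2]^2\to\omega_1$ [9, §9.1] such that $\{\alpha<\beta:\rho(\alpha,\beta)\le\nu\}$ is countable for all $\beta<\omega_2$ and $\nu<\omega_1$, and such that for $\alpha<\beta<\gamma$,
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.$$

Let $\mathcal S$ consist of $\emptyset$ and the intervals $[0,\nu]$ for $\nu<\omega_1$. Then $r(\alpha,\beta)=[0,\rho(\alpha,\beta)]$, for $\alpha<\beta$, defines an $\mathcal S$-distance. Also $e(\emptyset)=\emptyset$, $e([0,\nu])=\{\nu\}$ defines a $1$-selector on $\mathcal S$. Lemma 4 gives a $2$-selector on $[\omega_2]^{<\omega}$. Now apply Lemmas 5 and 4 successively for $\kappa=\omega_m$, $2\le m<n$. ∎

### 5.3. Part (2)

The case $n=1$ follows from Theorem A. Let $n\ge2$, and let $e$ be an $n$-selector on $[\omega_n]^{<\omega}$. For each $s\in[\omega_n]^{n+1}$ fix an enumeration $s_0,\dots,s_n$ with $s_0\notin e(s)$.

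We use a forcing with finite conditions, in the spirit of [4, §3]. The selector determines the order in which points are separated when two conditions are amalgamated.

A *condition* $p$ consists of a finite set $F\subseteq\omega_n$, a number $l<\omega$, pairwise distinct words $x_a\in2^l$ for $a\in F$, and a colouring $c:[F]^{n+1}\to\omega$, subject to:

> $(\dagger)$ If $c(s)=c(s')$, $k<l$, and $x_{s_i}{\restriction}k=x_{s'_i}{\restriction}k$ for all $1\le i\le n$, then $x_{s_0}(k)=x_{s'_0}(k)$.

A stronger condition enlarges $F$ and $l$ and extends the words and the colouring. Every condition also satisfies:

> $(\ddagger)$ If $c(s)=c(s')$ and $x_{s_i}=x_{s'_i}$ for all $1\le i\le n$, then $s=s'$.

Indeed, $(\dagger)$ gives $x_{s_0}=x_{s'_0}$, and the words are distinct.

By $(\ddagger)$, extending all words arbitrarily to a greater common length preserves $(\dagger)$. To add a new point to $F$, append $0$ to the old words, give the new point the word $1^{l+1}$, and give the new $(n+1)$-sets distinct unused colours. So for all $a<\omega_n$ and $k<\omega$, the conditions with $a\in F$ and $l\ge k$ are dense.

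**Claim.** *The forcing is ccc.*

*Proof.* Given uncountably many conditions, thin them out so that their sets $F$ form a $\Delta$-system with root $R$. By (S3), the set
$$C=\bigcup\{G\in[\omega_n]^{<\omega}:e(G)\subseteq R\}$$
is countable. So we may assume that each $F\setminus R$ is disjoint from $C$.

There are only countably many isomorphism types of conditions. Hence we can find two of our conditions $p,q$, with the same $l$, and a bijection $\varphi:F^p\to F^q$ which fixes $R$ pointwise and preserves the words, the colours and the enumerations of the $(n+1)$-sets.

For every nonempty $B\subseteq F^p\setminus R$, the set $e(R\cup B)$ meets $B$, because $B\not\subseteq C$. We can therefore enumerate $F^p\setminus R$ as $a_0,\dots,a_{m-1}$ so that
$$a_j\in e\big(R\cup\{a_j,\dots,a_{m-1}\}\big)\qquad(j<m).\tag{3}$$

We define a common extension on $F^p\cup F^q$, with words of length $l+m$. Extend the words of points of $F^p$ by zeros. Extend the word of $\varphi(a_j)$ by a $1$ at position $l+j$ and zeros elsewhere. The resulting words are distinct. Keep the old colours, which agree on $[R]^{n+1}$, and give all remaining $(n+1)$-sets distinct unused colours.

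To check $(\dagger)$, let $s\ne s'$ have the same colour. Each is then contained in $F^p$ or in $F^q$. Let $\psi$ be the identity on $F^p$ and $\varphi^{-1}$ on $F^q$. For $k<l$, the requirement follows from $(\dagger)$ in $p$, applied to $\psi[s]$ and $\psi[s']$.

Now let $k\ge l$ and assume the hypothesis of $(\dagger)$. By $(\ddagger)$ in $p$, we have $\psi[s]=\psi[s']$. So we may assume that $s\subseteq F^p$ and $s'=\varphi[s]$. The conclusion can fail only if $s_0=a_j$ and $k=l+j$ for some $j$.

In that case $a_j\notin e(s)$. By (3) and (S2), $s$ is not contained in $R\cup\{a_j,\dots,a_{m-1}\}$. Hence $s_i=a_{j'}$ for some $i\ge1$ and $j'<j$. But then the words of $s_i$ and $s'_i$ differ at position $l+j'<k$, contrary to the hypothesis. So $(\dagger)$ holds, and $p,q$ are compatible. ∎

By $\mathrm{MA}(\aleph_n)$, some filter meets all the dense sets described above. It yields distinct points $x_a\in2^\omega$ for $a<\omega_n$ and a colouring $c:[\omega_n]^{n+1}\to\omega$ which satisfy $(\dagger)$ for every $k$.

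For each colour $j$ define $g_j:(2^\omega)^n\to2^\omega$ as follows. If some $s$ of colour $j$ satisfies $x_{s_i}{\restriction}k=z_i{\restriction}k$ for all $1\le i\le n$, put $g_j(z_1,\dots,z_n)(k)=x_{s_0}(k)$. Otherwise let this digit be $0$. By $(\dagger)$, $g_j$ is well defined. It is delayed, and
$$g_{c(s)}(x_{s_1},\dots,x_{s_n})=x_{s_0}\qquad\text{for every }s\in[\omega_n]^{n+1}.$$

Apply Lemma 1 and put $X=\{\pi x_a:a<\omega_n\}$. The resulting functions $G_j\in C^M(\mathbb R^n)$ cover all points of $X^{n+1}$ with distinct coordinates. The coordinate projections, which also belong to $C^M(\mathbb R^n)$, cover the rest. ∎

### 5.4. Part (3)

The covering family is coded using countably many Cohen coordinates. Absorbing these into the ground model $V$, we may assume that the family is coded in $V$ and that $V$ satisfies CH.

Suppose a condition forces that $\dot x_\alpha$, $\alpha<\omega_2$, are distinct reals and that all $(n+1)$-tuples of them are covered. Each $\dot x_\alpha$ is given by a Borel function, coded in $V$, of countably many coordinates. By CH and the $\Delta$-system lemma, we may pass to $\aleph_2$ indices for which $x_\alpha=B(c,c_\alpha)$ with a single Borel function $B$. Here $c$ is the generic on the root. The $c_\alpha\in2^D$ are the generics on the pairwise disjoint remainders, each identified with one countable set $D$.

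Take a generic extension containing the given condition. In $V[c]$, every fibre of $b=B(c,\cdot)$ is meagre. Otherwise some fibre would be comeagre in a basic open set. By genericity, infinitely many $c_\alpha$ would lie in that open set and hence in that fibre, contradicting the distinctness of the $x_\alpha$.

By the Kuratowski–Ulam theorem, the set of $(z_0,\dots,z_n)$ for which $(b(z_0),\dots,b(z_n))$ is covered is therefore a meagre Borel set coded in $V[c]$. For distinct indices, $(c_{\alpha_0},\dots,c_{\alpha_n})$ is Cohen generic over $V[c]$ and so avoids this set. Thus $(x_{\alpha_0},\dots,x_{\alpha_n})$ is not covered, a contradiction. ∎
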